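\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\OO}{\mathbf{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ev}{\boldsymbol{\psi}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A one-step proof of quantum ergodicity\\
  for graphs related to interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Berkolaiko, Keating and Smilansky
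  ({\it Commun. Math. Phys.}, {\bf 273}, 137--159 (2007)) that the quantum
  graphs built from an ergodic interval map $S$ are quantum ergodic for all
  $L^2$ observables.  The quantum variance is bounded by the Hilbert--Schmidt
  norm of one explicit matrix, which involves a single step of the evolution.
  In the limit, the bound becomes the squared distance from the observable to
  the functions of the form $f-f\circ S$, and for an observable of mean zero
  this distance vanishes.  No time averages, trajectories, Egorov property or
  ergodic theorem are used, and the map need not be piecewise linear.

  Independently, a similar computation gives the Egorov property with an
  explicit constant.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

When a classically ergodic system is quantized, one expects almost all of its
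eigenstates to spread uniformly in the semiclassical limit.  For geodesic flows
this is the theorem of Shnirelman, Zelditch and Colin de Verdi\`ere
\cite{Shn74,Zel87,CdV85}.  For quantum graphs \cite{KS97} the relevant limit is
that of many bonds, and the answer depends on the sequence of graphs.  It is
negative for star graphs \cite{BKW04} and positive for several families of
expanders \cite{BW16,AISW21}.

The first positive result was obtained by Berkolaiko, Keating and Smilansky
\cite{BKS07}, for the graphs that Pako\'nski, \.Zyczkowski and Ku\'s
\cite{PZK01} associate with a piecewise linear map $S$ of the interval.  In
\cite{BKS07} the observable is averaged over $T$ steps of the quantum evolution
and the resulting bound is expanded in pairs of trajectories.  A combinatorial
lemma removes the off-diagonal pairs, the remaining weights are identified with
measures of cylinder sets, and the $L^2$ ergodic theorem is applied.

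A second route, pointed out in \cite{BKS07} and by Gutkin \cite{Gut10}, is to
prove an Egorov theorem and insert it into the standard time-averaging argument
(see \cite{Zel96} for an abstract form of the latter).  Shou \cite{Sho23}
combined this route with a pointwise Weyl law and obtained, for Lipschitz
observables, quantum ergodicity in shrinking spectral windows.  Both routes
compare quantum and classical dynamics over arbitrarily many steps.  Our purpose
is to show that one step is enough.

The proof can be summarized in a single formula.  Write $\wh{f}$ for the average
of a function $f$ over the atoms of the $n$-th partition of the interval.  Then
the quantum variance of an observable $\phi$ of mean zero satisfies
\begin{equation}
  \label{eq:intro}
  V_n(\phi) \leq \big\|\wh{\phi}+\wh{f}-\wh{f}\circ S\big\|_2^2
  \qquad\mbox{for every } f\in L^2[0,1].
\end{equation}
As $n\to\infty$ the hats disappear, and if $S$ is ergodic then $f$ can be chosen
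to make $\phi+f-f\circ S$ as small as we please.

Two of the ideas involved are borrowed.  Commutators with the operator under
study have zero expectation in its eigenstates; this is the principle behind the
virial theorem, and together with a Hilbert--Schmidt bound it is central to
Anantharaman's short proofs of quantum ergodicity for the adjacency operator of
regular graphs \cite{Ana17}.  That work is the closest in method to ours.  The
density of the functions $f-f\circ S$ comes from F.~Riesz's proof of the mean
ergodic theorem \cite{RN55}.  What we add is inequality (\ref{eq:intro}), which
joins the two: for the right matrix, the Hilbert--Schmidt norm is
\emph{exactly} a classical $L^2$ norm, by the very definition of the
quantization.

Sections~\ref{sec:graphs} and \ref{sec:obs} recall the model.  The proof
occupies Section~\ref{sec:var}, where (\ref{eq:intro}) is established, and
Section~\ref{sec:qe}.  Section~\ref{sec:egorov}, on which nothing else depends,
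treats the Egorov property, and Section~\ref{sec:disc} compares the argument
with earlier ones.  The appendix checks that the hypotheses of \cite{BKS07}
force the size of the graphs to tend to infinity.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Graphs and unitary matrices from 1d maps}
\label{sec:graphs}

Let $\mu$ be Lebesgue measure on $[0,1]$, let $\|\cdot\|_2$ be the norm of
$L^2=L^2[0,1]$, and put $\E\phi=\int\phi\,d\mu$.  Functions may be complex, and
inner products are linear in the second argument.

\begin{condition}
  \label{cond:map}
  The map $S:[0,1]\to[0,1]$ is measurable and preserves $\mu$.
\end{condition}

In particular $\|f\circ S\|_2=\|f\|_2$ for all $f\in L^2$.

\begin{definition}
  We call $S$ \emph{ergodic} if $\mu(A)\in\{0,1\}$ whenever $A$ is measurable
  and $S^{-1}(A)=A$.
\end{definition}

We use this in its familiar functional form: if $h\circ S=h$ almost everywhere,
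then $h$ is almost everywhere constant.  (One may take $h$ real.  Each set
$\{h>c\}$ then differs by a null set from the invariant set
$\{\limsup_t h\circ S^t>c\}$, and so has measure $0$ or $1$.)

\begin{condition}
  \label{cond:part}
  For each $n$, $\cM_n$ is the partition of $[0,1]$ into $M_n$ open intervals
  of equal length, called \emph{atoms}, and $M_n\to\infty$.
\end{condition}

When $n$ is fixed we drop it from the notation and call the atoms
$E_1,\ldots,E_M$.  The probability that $S$ sends a point of $E_j$ into $E_k$ is
\begin{equation*}
  B_{jk} = M\,\mu\big(E_j\cap S^{-1}(E_k)\big).
\end{equation*}

\begin{condition}
  \label{cond:uni}
  For all large $n$ there is a unitary $M_n\times M_n$ matrix $\U=\U_n$ with
  \begin{equation}
    \label{eq:U}
    |U_{jk}|^2 = B_{jk} \qquad\mbox{for all } j,k.
  \end{equation}
\end{condition}

We fix any such matrices and, for each of them, any orthonormal basis of
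eigenvectors $\ev_1,\ldots,\ev_M$.  In the language of graphs, the atoms label
directed bonds, bond $j$ feeds into bond $k$ when $B_{jk}\neq0$, and $\U$ is the
quantum propagator.

\begin{remark}
  \label{rem:hyp}
  The hypotheses of \cite{BKS07} are Conditions~\ref{cond:map} and
  \ref{cond:uni}, equality of the atoms within each partition, and the
  following, where $\cE_n$ is the set of endpoints of $\cM_n$:
  \begin{enumerate}
  \item[(a)] $S$ is affine on every atom of $\cM_0$;
  \item[(b)] $S^{-t}(\cE_0)\subset\cE_n$ for $1\leq t\leq n$;
  \item[(c)] $S(\cE_n)\subset\cE_n\subset\cE_{n+1}$ for all $n$.
  \end{enumerate}
  For ergodic $S$ they imply $M_n\to\infty$, as is remarked in \cite{BKS07} and
  proved in Appendix~\ref{sec:growth}.  Thus our conditions cover all the cases
  of the quantum ergodicity theorem in \cite{BKS07}.  Our proof of that theorem
  makes no other use of (a)--(c).
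\end{remark}

\begin{example}
  Take $S(x)=2x \bmod 1$ and any even $M$, as in \cite{Sho23}.  For $j\leq M/2$
  the rows $j$ and $j+M/2$ of $\B$ have the entry $1/2$ in columns $2j-1$ and
  $2j$, and zeros elsewhere.  Replacing each such block by the $2\times2$
  Fourier matrix gives a matrix $\U$.  The sizes $M_n=4n+2$ satisfy our
  conditions but violate (b).
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantized observables}
\label{sec:obs}

Following \cite{BKS07}, for $f\in L^2$ we set
\begin{equation*}
  f_j = M\int_{E_j} f\,d\mu, \qquad
  \OO(f) = \mathrm{diag}(f_1,\ldots,f_M),
\end{equation*}
and let $\wh{f}$ be the step function equal to $f_j$ on $E_j$.  By
Condition~\ref{cond:part},
\begin{equation}
  \label{eq:hat}
  \|\wh{f}-f\|_2\to0 \qquad\mbox{as } n\to\infty.
\end{equation}
For continuous $f$ this is a consequence of uniform continuity.  It extends to
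$L^2$ by density, since each map $f\mapsto\wh{f}$ is an orthogonal projection.

Adding a constant to $\phi$ adds the same constant to every expectation
$(\ev_j,\OO(\phi)\ev_j)$, so it is enough to consider observables with
$\E\phi=0$.  Their \emph{quantum variance} is
\begin{equation*}
  V_n(\phi) = \frac1M\sum_{j=1}^M \big|(\ev_j,\OO(\phi)\ev_j)\big|^2 .
\end{equation*}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound on the quantum variance}
\label{sec:var}

The following lemma is the only place in the proof where $\U$ appears.

\begin{lemma}
  \label{lem:bound}
  For every $f\in L^2$,
  \begin{equation*}
    V_n(\phi) \leq \big\|\wh{\phi}+\wh{f}-\wh{f}\circ S\big\|_2^2 .
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider the matrix
  \begin{equation*}
    \A = \OO(\phi)\U + \OO(f)\U - \U\OO(f), \qquad
    A_{jk} = (\phi_j+f_j-f_k)\,U_{jk}.
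  \end{equation*}
  Let $\ev$ be a unit vector with $\U\ev=z\ev$.  By unitarity $|z|=1$ and
  $\U^*\ev=\bar z\ev$, so $(\ev,\X\U\ev)=z(\ev,\X\ev)=(\ev,\U\X\ev)$ for any
  matrix $\X$.  Hence
  \begin{equation*}
    \big|(\ev,\OO(\phi)\ev)\big| = \big|(\ev,\A\ev)\big| \leq \|\A\ev\| .
  \end{equation*}
  We square, average over the eigenbasis and use (\ref{eq:U}):
  \begin{equation}
    \label{eq:HS}
    V_n(\phi) \leq \frac1M\Tr\A^*\A
    = \sum_{j,k=1}^M |\phi_j+f_j-f_k|^2\,\mu\big(E_j\cap S^{-1}(E_k)\big).
  \end{equation}
  The sets $E_j\cap S^{-1}(E_k)$ partition $[0,1]$ up to a null set, and on
  each of them the function $\wh{\phi}+\wh{f}-\wh{f}\circ S$ takes the value
  $\phi_j+f_j-f_k$.  The last sum is therefore the square of its norm.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of quantum ergodicity}
\label{sec:qe}

It remains to pass to the limit and to optimize over $f$.  By
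Remark~\ref{rem:hyp}, the result contains Theorem~2 of \cite{BKS07}.

\begin{theorem}{\bf (Quantum Ergodicity)}
  \label{thm:qe}
  Assume Conditions~\ref{cond:map}--\ref{cond:uni} and let $S$ be ergodic.
  Then for every $\phi\in L^2[0,1]$ with $\E\phi=0$, and for every choice of the
  matrices $\U_n$ and of their orthonormal eigenbases,
  \begin{equation*}
    V_n(\phi)\to0 \qquad\mbox{as } n\to\infty.
  \end{equation*}
\end{theorem}

\begin{proof}
  Let $h$ be the component of $\phi$ orthogonal to the linear space
  $\{f-f\circ S : f\in L^2\}$.  Since composition with $S$ is an isometry,
  Lemma~\ref{lem:bound} and (\ref{eq:hat}), applied to each fixed $f$, give
  \begin{equation}
    \label{eq:limsup}
    \limsup_{n\to\infty} V_n(\phi)
    \leq \inf_{f\in L^2}\|\phi+f-f\circ S\|_2^2 = \|h\|_2^2 .
  \end{equation}
  Now $h$ is orthogonal to $h\circ S-h$, so by Pythagoras' theorem
  \begin{equation*}
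    \|h\circ S-h\|_2^2 = \|h\circ S\|_2^2-\|h\|_2^2 = 0 .
  \end{equation*}
  By ergodicity $h$ is a constant, and
  $\|h\|_2^2=(h,\phi)=\bar h\,\E\phi=0$.
\end{proof}

\begin{remark}
  The density-one formulation follows as usual.  For any $\phi\in L^2$ put
  $v_n=V_n(\phi-\E\phi)$, and let $J_n$ be the set of $j$ for which
  \begin{equation*}
    \big|(\ev_j,\OO(\phi)\ev_j)-\E\phi\big| \leq v_n^{1/4}.
  \end{equation*}
  The right-hand side tends to zero, and Chebyshev's inequality gives
  $|J_n|/M_n\geq 1-v_n^{1/2}\to1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Egorov property}
\label{sec:egorov}

The entries of $\A$ were simple because we multiplied by $\U$ instead of
conjugating by it.  The same device shortens the proof of the other result of
\cite{BKS07}, their Theorem~3, by making the analysis of the block structure of
$\B$ unnecessary.  Under (a) and (c) of Remark~\ref{rem:hyp}, the hypothesis
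below holds for all $\cM_n$ with the same $s$.

\begin{theorem}{\bf (Egorov property)}
  Suppose that $S$ is affine on each atom of $\cM$, with slopes of modulus at
  most $s$, and that the unitary matrix $\U$ satisfies (\ref{eq:U}).  If $\phi$
  has Lipschitz constant $L$, then in operator norm
  \begin{equation*}
    \big\|\U\OO(\phi)\U^{-1}-\OO(\phi\circ S)\big\|
    \leq \frac{(s+2)^{3/2}L}{M}.
  \end{equation*}
\end{theorem}

\begin{proof}
  The norm in question is that of
  \begin{equation*}
    \R=\U\OO(\phi)-\OO(\phi\circ S)\U, \qquad
    R_{jk}=\big(\phi_k-(\phi\circ S)_j\big)U_{jk}.
  \end{equation*}
  If $U_{jk}\neq0$, then $E_k$ meets the interval $S(E_j)$, whose length is at
  most $s/M$.  For a given $j$ this happens for at most $s+2$ values of $k$.
  For those values $|y-S(x)|\leq(s+1)/M$ whenever $x\in E_j$ and $y\in E_k$,
  whence $|R_{jk}|\leq (s+1)L|U_{jk}|/M$.  Applying the Cauchy--Schwarz
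  inequality in each row, we find for any vector $v$
  \begin{equation*}
    \|\R v\|^2 \leq (s+2)\sum_{j,k}|R_{jk}|^2|v_k|^2
    \leq \frac{(s+2)^3L^2}{M^2}\sum_k|v_k|^2\sum_j|U_{jk}|^2 ,
  \end{equation*}
  and the inner sum equals $1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
\label{sec:disc}

An entry of $\U^T$ is a sum over paths, with phases about which (\ref{eq:U})
says nothing, and a proof by time averaging has to control their interference.
In \cite{BKS07} this is done through the formula for cylinder sets (Lemma~1
there), the uniqueness of short trajectories (Lemma~2) and the expansion in
Sections~5--7.  On the Egorov route one needs the Egorov theorem, its extension
to $T$ steps (where $\phi\circ S$ may already be discontinuous), and an
approximation of $L^2$ observables by regular ones.  Both then invoke an ergodic
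theorem.

Each entry of our matrix $\A$ is a multiple of a single entry of $\U$, so there
is no interference to control.  Long times enter only through the classical
function $f$, which never has to be constructed.  This is also why the
regularity of $S$ and of $\phi$ plays no part in Theorem~\ref{thm:qe}.

The inequality in (\ref{eq:HS}) is valid for any unitary matrix, and hence on
any graph, but it is not always effective.  If $|U_{jk}|^2=1/M$ for all $j,k$,
as for the Fourier matrix, and $\sum_j\phi_j=0$, then the best choice is
$f_j=-\phi_j/2$, which improves the trivial bound $M^{-1}\sum_j|\phi_j|^2$ only
by a factor of two.  The argument succeeds for interval maps because their
Markov chains become deterministic on the scale of a fixed observable.  It does
not settle the questions raised in \cite{BKS07} about highly connected graphs or
quantum unique ergodicity, nor does it replace the finer spectral analysis of
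\cite{Sho23}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Growth of the partitions}
\label{sec:growth}

Here we justify the claim in Remark~\ref{rem:hyp}.  The same fact underlies the
proof in \cite{BKS07}.

\begin{lemma}
  If $S$ is ergodic and satisfies Condition~\ref{cond:map}, then (a) and (b) of
  Remark~\ref{rem:hyp} imply $M_n\to\infty$.
\end{lemma}

\begin{proof}
  By (b) it suffices to show that $P=\bigcup_{t\geq0}S^{-t}(\cE_0)$ is
  infinite.  Otherwise $P$ cuts $[0,1]$ into finitely many open intervals; let
  $I$ be any of the longest.  By (a), $S$ is affine on $I$.  The interval $S(I)$
  avoids $P$ because $S^{-1}(P)\subset P$, and
  $\mu(S(I))=\mu(S^{-1}(S(I)))\geq\mu(I)$.  So $S$ maps $I$ isometrically onto
  one of the longest intervals.  The union $A$ of the middle thirds of the
  longest intervals therefore satisfies $A\subset S^{-1}(A)$.  These two sets
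  have equal measure, so the indicator function of $A$ is invariant almost
  everywhere.  As $0<\mu(A)\leq1/3$, this contradicts ergodicity.
\end{proof}

\end{document}
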